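# Effective identifiability of tensors and forms by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiantini, Ottaviani, and Vannieuwenhoven showed that the reshaped Kruskal criterion is effective, and that several spaces of forms have an effective criterion in every generically identifiable rank. We prove both theorems by linear algebra. The difficult case, that of $4\times4\times4\times4$ symmetric tensors of rank $7$, was previously handled with Hilbert functions, or with Bézout's theorem and the trisecant lemma. Here it follows from the orthogonality of the matrix relating two decompositions, and the resulting test is the rank of a $4\times3$ matrix. The same proof applies to quartics of rank $2n-1$ in any number $n\ge4$ of variables. For points in general linear position, the test is both necessary and sufficient.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. A decomposition of length $r$ of a tensor $\mathfrak A\in\mathbb F^{n_1}\otimes\cdots\otimes\mathbb F^{n_d}$ is an expression
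$$\mathfrak A=\sum_{i=1}^r\mathbf a_i^1\otimes\cdots\otimes\mathbf a_i^d \tag{1}$$
with nonzero terms. For a symmetric tensor $\mathfrak A\in S^d\mathbb F^n$, the corresponding notion is a *Waring decomposition*
$$\mathfrak A=\sum_{i=1}^r\lambda_i\,\mathbf a_i^{\otimes d}. \tag{2}$$
In chemometrics and in latent variable models the terms carry a meaning of their own, so one needs to know that $\mathfrak A$ determines them. Certifying this for a given decomposition is the problem of *specific identifiability*. Following Chiantini, Ottaviani, and Vannieuwenhoven [7], a criterion is called *effective* if it succeeds on a dense set of tensors of the given rank. Their two main results are the following; the first is made precise in Theorem 9.

**Theorem 1.** *Over both $\mathbb R$ and $\mathbb C$, the reshaped Kruskal criterion is effective in every rank in which it can be satisfied.*

**Theorem 2.** *Consider one of the spaces $S^3\mathbb F^n$ with $3\le n\le6$, $S^4\mathbb F^3$, $S^4\mathbb F^4$, $S^6\mathbb F^3$, or $S^d\mathbb F^2$ with $d\ge3$. Whenever this space is generically $r$-identifiable, it has an effective criterion for specific symmetric $r$-identifiability.*

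The difficulty lies in $S^4\mathbb F^4$ with $r=7$, which is just outside Kruskal's range. The proof in [7] determines the Hilbert function of the union of two decompositions, using theorems on Cayley–Bacharach sets and on maximal growth. It then finds a twisted cubic through that union and detects the cubic by a tangent space computation. Angelini, Chiantini, and Vannieuwenhoven [3] extended this method to rank $2n-1$ in $S^4\mathbb C^n$.

The shortest earlier proof that we know of is by Massarenti, Mella, and Staglianò [14]. A flattening confines all decompositions to the base locus of a net of quadrics; see also [4]. If that locus is finite, Bézout's theorem bounds it by eight points. Their criterion requires the dimension of one scheme and the degree of another, and its effectiveness rests on the trisecant lemma.

We keep the flattening and dispense with the geometry. Two decompositions are related by an orthogonal matrix $U$, as in the FOOBI method of De Lathauwer, Castaing, and Cardoso [9]. Our observation is that a column of $U$ either has a single nonzero entry, or has no zero entry, and that in the second case the *reciprocals* of its entries satisfy a fixed *linear* system. If the solutions of this system form a line, then $U$ must be a signed permutation matrix. This is the whole argument (Lemma 11 and Proposition 12). Unlike the Bézout count, it works in any number of variables.

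The linear system is written in terms of the classical Gale transform, and Lemma 11 is related to the theory of self-associated point sets [10]. For the ingredients of Theorem 1 we claim no novelty. We prove them, Kruskal's theorem included, so that neither the validity nor the effectiveness of any criterion depends on a quoted identifiability result.

The paper is arranged as follows. Section 2 fixes the definitions, and Section 3 lists the ranks to which Theorem 2 refers. Theorem 1 is proved in Section 4, and Theorem 2 in Sections 5 and 6. Section 7, which is not needed for either theorem, shows that the quartic criterion is exact and recovers the tests of [7, 3]. Section 8 concludes.

**Notation.** We use fraktur letters for tensors, capitals for matrices, and bold letters for vectors. The linear span is $\langle\cdot\rangle$, and $D_{\mathbf u}$ is the diagonal matrix with diagonal $\mathbf u$. Transposition never involves conjugation.

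## 2. Preliminaries

The *Kruskal rank* of a list of $r$ vectors is the largest $\kappa\le r$ such that any $\kappa$ of them are linearly independent. In a space of dimension $N$, the vectors are in *general linear position* (GLP) if $\kappa=\min\{r,N\}$.

The tensor (1) is *$r$-identifiable* if each of its complex decompositions of length at most $r$ consists of the same terms, up to order. For (2) the definition is the same, with Waring decompositions. A real decomposition with this property is in particular unique over $\mathbb R$.

We regard the coordinates of the vectors in (1) or (2), together with the $\lambda_i$, as free *parameters* in $\mathbb F$. Let $\sigma_r$ be the Euclidean closure of the set of tensors so obtained.

**Definition 3.** A sufficient condition for $r$-identifiability is *effective* if the tensors that it certifies are Euclidean-dense in $\sigma_r$.

**Lemma 4.** *A criterion is effective if it is satisfied outside the zero set of a nonzero polynomial in the parameters.*

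*Proof.* Over both fields the complement of this zero set is dense. A continuous map sends a dense set to a dense subset of the closure of its image. ∎

In this situation we say that the criterion holds for *generic* parameters. It then holds with probability $1$ for any absolutely continuous distribution of the parameters. The certified tensors also contain a dense *open* subset of $\sigma_r$, as does every dense semi-algebraic subset.

## 3. Generic identifiability of forms

The space $S^d\mathbb F^n$ is *generically $r$-identifiable* if $r$-identifiability holds outside a proper Zariski-closed subset of $\sigma_r$. As in [7], complex decompositions are counted even when $\mathbb F=\mathbb R$. The following known facts serve only to delimit the ranks that occur in Theorem 2.

**Theorem 5.** *The generic element of $\sigma_r\subset S^d\mathbb C^n$ has more than one Waring decomposition of length $r$ in each of these cases:*

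- *(a) $rn>\dim S^d\mathbb C^n$;*
- *(b) $(d,n,r)=(3,5,7)$ or $(4,3,5)$;*
- *(c) $(d,n,r)=(3,6,9)$, $(4,4,8)$, or $(6,3,9)$.*

Case (a) is a dimension count. Case (b) consists of two classical defective cases [1], in which $\dim\sigma_r<rn$. Case (c) lists the exceptions in [6, Theorem 1.1].

Define $\rho$ by the following table. Its last two columns will be used in Section 5.

| Space | $\rho$ | Case for $r=\rho+1$ | $(d_1,d_2,d_3)$ | $(N_1,N_2,N_3)$ |
|---|---|---|---|---|
| $S^3\mathbb F^3$ | $3$ | (a) | $(1,1,1)$ | $(3,3,3)$ |
| $S^3\mathbb F^4$ | $5$ | (a) | $(1,1,1)$ | $(4,4,4)$ |
| $S^3\mathbb F^5$ | $6$ | (b) | $(1,1,1)$ | $(5,5,5)$ |
| $S^3\mathbb F^6$ | $8$ | (c) | $(1,1,1)$ | $(6,6,6)$ |
| $S^4\mathbb F^3$ | $4$ | (b) | $(2,1,1)$ | $(6,3,3)$ |
| $S^4\mathbb F^4$ | $7$ | (c) | $(2,1,1)$ | $(10,4,4)$ |
| $S^6\mathbb F^3$ | $8$ | (c) | $(2,2,2)$ | $(6,6,6)$ |
| $S^d\mathbb F^2$ | $\lceil d/2\rceil$ | (a) | $(d-\rho,\rho-1,1)$ | $(d-\rho+1,\rho,2)$ |

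**Corollary 6.** *These spaces are not generically $r$-identifiable for any $r>\rho$.*

*Proof.* For generic parameters, the sum of the first $\rho+1$ terms has a second complex decomposition, and hence so does the whole sum. This also holds for generic real parameters, because a nonzero polynomial cannot vanish at all real points. ∎

## 4. An effective criterion for general tensors

### 4.1. Kruskal's criterion

The proof below condenses Kruskal's argument through the permutation lemma; compare [17]. Other proofs appear in [16, 13, 5].

**Proposition 7 (Kruskal [12]).** *Let $\mathfrak A=\sum_{i=1}^r\mathbf a_i\otimes\mathbf b_i\otimes\mathbf c_i$, and let $\kappa_1,\kappa_2,\kappa_3$ be the Kruskal ranks of the three lists of factors. Then $\mathfrak A$ is $r$-identifiable if*
$$\kappa_1+\kappa_2+\kappa_3\ge2r+2. \tag{3}$$

*Proof.* Put $m=r-\kappa_1+1$. Then $\kappa_1\ge2$ and $\kappa_2+\kappa_3\ge r+m+1$, so $\kappa_2,\kappa_3\ge m+1$. Let $\sum_{i=1}^r\mathbf a_i'\otimes\mathbf b_i'\otimes\mathbf c_i'$ be another decomposition, padded with zero vectors if necessary.

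For a subspace $L$, let $\omega(L)$ and $\omega'(L)$ count the indices with $\mathbf a_i\notin L$ and $\mathbf a_i'\notin L$, respectively. Take a linear form $x$ that vanishes on $L$ and on none of the counted vectors. Then
$$\sum_i x(\mathbf a_i)\,\mathbf b_i\mathbf c_i^T=\sum_i x(\mathbf a_i')\,\mathbf b_i'\mathbf c_i'^{\,T}. \tag{4}$$
Sylvester's rank inequality, applied to the left side, gives
$$\omega'\ \ge\ \min\{\omega,\kappa_2\}+\min\{\omega,\kappa_3\}-\omega\ \ge\ \min\{\omega,m+1\}. \tag{5}$$

We claim that $\omega(L)\le\omega'(L)$ whenever $L$ is spanned by some of the $\mathbf a_i'$. Let $L$ be a maximal counterexample. By (5), $\omega'(L)\ge m+1$, so $\dim L\le\kappa_1-2$. Let $L_1,\dots,L_s$ be the distinct spaces $L+\langle\mathbf a_i'\rangle$ with $\mathbf a_i'\notin L$; they satisfy the claim. If $s=1$, then $L_1$ contains all the $\mathbf a_i'$, hence all the $\mathbf a_i$, although $\dim L_1<\kappa_1$. So $s\ge2$. A vector outside $L$ lies in at most one $L_j$, and each $\mathbf a_i'\notin L$ lies in exactly one. Therefore
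$$(s-1)\,\omega(L)\le\sum_j\omega(L_j)\le\sum_j\omega'(L_j)=(s-1)\,\omega'(L),$$
a contradiction.

The claim for $L=0$ shows that all $\mathbf a_i'\ne0$. Each line $\langle\mathbf a_i'\rangle$ contains at least as many unprimed as primed vectors, and at most one unprimed vector. After reordering and rescaling, we thus have $\mathbf a_i'=\mathbf a_i$ for all $i$.

Now let $I$ be a set of $m$ indices and take $L=\langle\mathbf a_j:j\notin I\rangle$. Both sums in (4) then run over $I$, and the left one has rank $m$. Comparing column spaces gives $\langle\mathbf b_j':j\in I\rangle=\langle\mathbf b_j:j\in I\rangle$. Fix $i$ and a set $J\ni i$ of $m+1$ indices. The $\mathbf b_j$ with $j\in J$ are independent, so intersecting over all $I$ with $i\in I\subset J$ gives $\mathbf b_i'\in\langle\mathbf b_i\rangle$. Rescale so that $\mathbf b_i'=\mathbf b_i$ for all $i$. Then (4) yields $\mathbf c_i'=\mathbf c_i$ for $i\in I$, and $I$ was arbitrary. ∎

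### 4.2. The reshaped criterion

The only property of rank-1 tensors that we need is that they span. The next argument is standard; see [11, 2] for Khatri–Rao products.

**Lemma 8.** *Let $\varphi:\mathbb F^p\to\mathbb F^N$ be a polynomial map whose image spans $\mathbb F^N$. For generic $\mathbf x_1,\dots,\mathbf x_r$, the vectors $\varphi(\mathbf x_1),\dots,\varphi(\mathbf x_r)$ are in GLP.*

*Proof.* Let $k=\min\{r,N\}$. The image contains $k$ independent vectors, so some $k\times k$ minor $\Delta$ of $[\varphi(\mathbf x_1)\ \cdots\ \varphi(\mathbf x_k)]$ is a nonzero polynomial. GLP holds wherever $\prod_{i_1<\dots<i_k}\Delta(\mathbf x_{i_1},\dots,\mathbf x_{i_k})\neq0$. ∎

Let all $n_k\ge2$, and partition $\{1,\dots,d\}$ into three nonempty sets $H_1,H_2,H_3$. Put $N_j=\prod_{k\in H_j}n_k$, numbered so that $N_1\ge N_2\ge N_3$, and let $\delta=N_2+N_3-N_1-2$.

**Theorem 9.** *Let $\kappa_j$ be the Kruskal rank of the $r$ vectors $\bigotimes_{k\in H_j}\mathbf a_i^k$. If (3) holds, then the tensor (1) is $r$-identifiable. This criterion is effective if*
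$$2\le r\le N_1+\min\{\tfrac12\delta,\delta\}, \tag{6}$$
*and it cannot be satisfied for any other $r$.*

*Proof.* Grouping the factors turns every decomposition of $\mathfrak A$ into a third-order decomposition with the same terms, so Proposition 7 gives identifiability. We always have $\kappa_j\le\min\{r,N_j\}$. By Lemma 8, all three inequalities are equalities for generic parameters. Finally,
$$\sum_j\min\{r,N_j\}=\min\{3r,\ 2r+N_3,\ r+N_2+N_3,\ N_1+N_2+N_3\},$$
which is at least $2r+2$ exactly when (6) holds. Apply Lemma 4. ∎

This proves Theorem 1. The rank $r=1$ needs no test, since every rank-1 tensor is $1$-identifiable.

## 5. Symmetric identifiability

Write $d=d_1+d_2+d_3$ with $d_1\ge d_2\ge d_3\ge1$, and now put $N_j=\dim S^{d_j}\mathbb F^n$.

**Corollary 10.** *Let $\kappa_j$ be the Kruskal rank of $\mathbf a_1^{\otimes d_j},\dots,\mathbf a_r^{\otimes d_j}$. If (3) holds, then the tensor (2) is $r$-identifiable. This criterion is effective in the range (6).*

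*Proof.* The powers $\mathbf a^{\otimes d_j}$ span $S^{d_j}\mathbb F^n$, so the proof of Theorem 9 applies unchanged. ∎

*Proof of Theorem 2, part I.* By Corollary 6 we need only treat $2\le r\le\rho$. With the partitions in the table of Section 3, condition (6) covers this whole range in every row except $S^4\mathbb F^4$, where it covers $r\le6$. ∎

## 6. An effective criterion for $S^4\mathbb F^4$

### 6.1. Theory

The remaining case is $n=4$, $r=7$. At no extra cost we take any $n\ge2$ and $r=2n-1$.

Assume that the columns of $A=[\mathbf a_1\ \cdots\ \mathbf a_r]\in\mathbb C^{n\times r}$ are in GLP. Let $G\in\mathbb C^{(n-1)\times r}$ be a *Gale transform* of $A$, that is, a matrix whose rows form a basis of $\ker A$. No column of $G$ vanishes, because each $\mathbf a_i$ is a linear combination of the others. Define the linear space
$$K=\{\mathbf w\in\mathbb C^r\ :\ GD_{\mathbf w}G^T=0\}.$$
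It does not depend on the choice of $G$, and rescaling the $\mathbf a_i$ does not change its dimension.

**Lemma 11.** *Suppose that $\sum_iu_i\mathbf a_i\mathbf a_i^T=AD_{\mathbf u}A^T$ has rank $1$. Then either*

- *(i) exactly one entry of $\mathbf u$ is nonzero, or*
- *(ii) all entries of $\mathbf u$ are nonzero, and $(u_1^{-1},\dots,u_r^{-1})\in K$.*

*Proof.* Let $\mathbf u$ have $s$ nonzero entries. If $s\le n$, then the rank equals $s$ by GLP, which gives (i).

If $s>n$, then $D_{\mathbf u}A^T$ is injective by GLP. It maps $\ker(AD_{\mathbf u}A^T)$ into $\ker A$, and hence onto it, as both spaces have dimension $n-1$. Thus $G^T=D_{\mathbf u}A^TX$ for some matrix $X$. Since $G^T$ has no zero row, $D_{\mathbf u}$ is invertible, and $GD_{\mathbf u}^{-1}G^T=GA^TX=0$. ∎

**Proposition 12.** *If $A$ is in GLP and $\dim K\le1$, then $\sum_{i=1}^r\lambda_i\mathbf a_i^{\otimes4}$ is $r$-identifiable for all nonzero $\lambda_1,\dots,\lambda_r$.*

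*Proof.* Absorb all coefficients by taking complex fourth roots, and suppose that
$$\sum_{i=1}^r\mathbf a_i^{\otimes4}=\sum_{j=1}^r\mathbf b_j^{\otimes4}, \tag{7}$$
where some $\mathbf b_j$ may be zero. For each $i$, split the vectors $\mathbf a_k$ with $k\ne i$ into two groups of $n-1$. Each group spans a hyperplane that misses $\mathbf a_i$. The product of the two equations, suitably scaled, is a quadratic form $q_i$ with $q_i(\mathbf a_k)=\delta_{ik}$.

Put $u_{ij}=q_i(\mathbf b_j)$ and $U=[u_{ij}]$. Contracting (7) with $q_i$ gives
$$\mathbf a_i\mathbf a_i^T=\sum_ju_{ij}\,\mathbf b_j\mathbf b_j^T,$$
and contracting again with $q_k$ gives $UU^T=I$. Hence no $\mathbf b_j$ vanishes, and
$$\mathbf b_j\mathbf b_j^T=\sum_iu_{ij}\,\mathbf a_i\mathbf a_i^T.$$

So Lemma 11 applies to every column of $U$. Two columns of type (ii) would be proportional, because $\dim K\le1$. Thus some column has type (i). No vector of type (ii) is orthogonal to that column, so all columns have type (i). Therefore $U$ is a signed permutation matrix. After reordering, $\mathbf b_i\mathbf b_i^T=\pm\mathbf a_i\mathbf a_i^T$, and so $\mathbf b_i^{\otimes4}=\mathbf a_i^{\otimes4}$. ∎

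**Lemma 13.** *For $n\ge4$, the criterion of Proposition 12 is effective over $\mathbb R$ and $\mathbb C$.*

*Proof.* Write $A=[P\ \ Q]$ with $P$ square. When $P$ is invertible we may take
$$G=\big[(\operatorname{adj}(P)\,Q)^T\ \ \ -\det(P)\,I\big],$$
whose columns $\mathbf g_i$ are polynomial in $A$. The condition $\dim K\le1$ holds if the $r-1$ matrices $\mathbf g_i\mathbf g_i^T$ with $i\ne n$ are independent.

Take $P=I$, and let the first $n-1$ rows of $Q$ be $\mathbf e_k+\mathbf e_{k+1}$, with indices modulo $n-1$. The matrices in question are then the squares of the vectors $\mathbf e_k$ and $\mathbf e_k+\mathbf e_{k+1}$. They are independent, since the pairs $\{k,k+1\}$ are distinct for $n-1\ge3$. So one of the minors testing independence is a nonzero polynomial in $A$. Multiply it by the polynomial that ensures GLP in Lemma 8, and apply Lemma 4. ∎

*Proof of Theorem 2, part II.* Proposition 12 and Lemma 13 with $n=4$ settle $r=7$ in $S^4\mathbb F^4$. ∎

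### 6.2. The algorithm

For $n=4$ and $r=7$, the criterion takes the following form.

- **S1.** Row-reduce $A$ to $[I_4\ \ M]$, with $M=[m_{ij}]\in\mathbb F^{4\times3}$. If this is impossible, or if a minor of $M$ of any size vanishes, then GLP fails and the test is inconclusive.
- **S2.** If the $4\times3$ matrix $[1/m_{ij}]$ has rank $3$, report that $\mathfrak A$ is $7$-identifiable.
- **S3.** Otherwise, report that $\mathfrak A$ is not $7$-identifiable.

To justify S2, take $G=[M^T\ \ -I_3]$. The diagonal entries of $GD_{\mathbf w}G^T=0$ determine $w_5,w_6,w_7$ from $w_1,\dots,w_4$. The off-diagonal entries read
$$\sum_{i=1}^4\frac{w_i\,m_{i1}m_{i2}m_{i3}}{m_{ij}}=0,\qquad j=1,2,3.$$
Hence $\dim K=4-\operatorname{rank}[1/m_{ij}]$. Step S3 is justified by Proposition 14 below.

### 6.3. Two examples

*An identifiable example.* Let $M$ have rows $(1,1,1)$, $(1,2,3)$, $(1,3,6)$, $(1,4,10)$. All its minors are positive, and the first three rows of $[1/m_{ij}]$ have determinant $-1/36$. Therefore
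$$x^4+y^4+z^4+t^4+(x+y+z+t)^4+(x+2y+3z+4t)^4+(x+3y+6z+10t)^4$$
is $7$-identifiable.

*A nonidentifiable example.* Let $m_{ij}=1/(i+j)$. All minors of this Cauchy matrix are nonzero, but $[i+j]$ has rank $2$. The algorithm stops in step S3.

## 7. Application to the tangent space test

We keep the setting of Section 6.1. The next result is a form of Castelnuovo's lemma [8]. In coding theory it corresponds to the characterization of Reed–Solomon codes by their Schur squares, due to Mirandola and Zémor [15].

**Proposition 14.** *If $A$ is in GLP and $\dim K\ge2$, then the points $[\mathbf a_i]$ lie on a rational normal curve. For all nonzero $\lambda_i$, the decomposition $\sum_i\lambda_i\mathbf a_i^{\otimes4}$ then belongs to a positive-dimensional family of complex decompositions of the same tensor.*

*Proof.* Let $W=\operatorname{im}A^T=\ker G$, so that $\mathbf w\in K$ means $D_{\mathbf w}\ker A\subset W$. By GLP, a nonzero vector of $W$ has at most $n-1$ zero entries. Also, a nonzero vector of $\ker A$ has at least $n+1$ nonzero entries, and any $n+1$ indices are the support of such a vector.

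A nonzero $\mathbf w\in K$ has at most one zero entry. Otherwise, choose $\mathbf c\in\ker A$ whose support has size $n+1$ and includes two zeros and one nonzero entry of $\mathbf w$. Then $D_{\mathbf w}\mathbf c\in W$ is nonzero and has at least $n$ zeros, which is impossible.

As $\dim K\ge2$, it follows that no coordinate vanishes identically on $K$. So there are independent $\mathbf w,\mathbf w'\in K$ with all $w_i\ne0$. The numbers $t_i=w_i'/w_i$ are distinct, because $\mathbf w'-t_i\mathbf w$ has only one zero.

The space $H=D_{\mathbf w}\ker A$ is a hyperplane of $W$, and $D_{\mathbf t}H\subset W$. Write $H=W\cap\ker\ell$ for a linear form $\ell$. Since $\dim H=n-1$, some nonzero $\mathbf h\in H$ satisfies $\ell(D_{\mathbf t}^k\mathbf h)=0$ for $k=1,\dots,n-2$. By induction,
$$\mathbf h,\ D_{\mathbf t}\mathbf h,\ \dots,\ D_{\mathbf t}^{n-1}\mathbf h\in W.$$
These vectors are independent by Vandermonde's determinant, as $\mathbf h$ has more than $n$ nonzero entries. They form a basis of the row space of $A$, so in suitable coordinates $\mathbf a_i=h_i(1,t_i,\dots,t_i^{n-1})$.

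Put $\gamma(t)=(1,t,\dots,t^{n-1})^{\otimes4}$ and $\mu_i=\lambda_ih_i^4\ne0$. The entries of the tensor $\sum_i\mu_i\gamma(t_i)$ are the sums $\sum_i\mu_it_i^k$ with $0\le k\le2r-2$. These are $2r-1$ polynomials in the $2r$ variables $\mu_i,t_i$, so the fiber has positive dimension at the given point. Nearby points of the fiber give distinct decompositions. ∎

Thus, for points in GLP, a decomposition of length $2n-1$ is unique as soon as it lies in no positive-dimensional family. For $n=4$ this is the sufficient condition of [7]. The test implemented in [7, 3] follows as well.

**Corollary 15.** *Let $A$ be in GLP. If the affine tangent spaces to the Veronese variety at the points $\mathbf a_i^{\otimes4}$ span a space of dimension $rn$, then $\sum_i\lambda_i\mathbf a_i^{\otimes4}$ is $r$-identifiable for all nonzero $\lambda_i$.*

*Proof.* Suppose that $\dim K\ge2$. In the preceding proof, $\gamma(t_i)$ and $\gamma'(t_i)$ are independent vectors of the $i$th tangent space. All $2r$ of these vectors lie in the span of the curve $\gamma$, which has dimension $2r-1$. So the sum of the tangent spaces is not direct, contrary to the hypothesis. Hence $\dim K\le1$, and Proposition 12 applies. ∎

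## 8. Conclusions

Both main theorems of [7] follow from rank computations. Reshaping preserves the effectiveness of Kruskal's criterion because rank-1 tensors span. In the one case beyond Kruskal's range, the rank-1 condition on a combination of the $\mathbf a_i\mathbf a_i^T$ gives linear equations for the reciprocals of its coefficients, and orthogonality finishes the proof. The argument uses GLP and the equality $r=2n-1$, which makes the two kernels in Lemma 11 equally large. It does not address higher ranks or special configurations; some of the latter are treated in [4, 14].
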